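\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\dt}{\mathbin{\dot\otimes}}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\de}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}

\begin{document}

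\begin{center}
{\LARGE\bf Exactness and extensions of locally compact quantum groups}

\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

We prove that a regular locally compact quantum group is exact if and only if it is amenable at
infinity, and we extend the theorems of Kirchberg and Wassermann on closed subgroups, extensions
and subgroups of finite covolume to quantum groups. Without any regularity condition, we also show
that the approximation property implies exactness and is stable under extensions.

\section*{Introduction}

Let a locally compact group $G$ act on a C$^*$-algebra $B$ and let $I$ be an invariant ideal. The
reduced crossed products of $I$, $B$ and $B/I$ need not form a short exact sequence. If they always
do, $G$ is called exact.

This notion is due to Kirchberg and Wassermann \cite{KW1}. They proved in \cite{KW2} that it passes
to closed subgroups, to extensions, and from a subgroup of finite covolume to the whole group. For
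discrete groups, exactness is equivalent to amenability at infinity, that is, to the existence of
an amenable action on a compact space (see \cite{AD} and \cite{Oz}). Anantharaman-Delaroche asked
whether this remains true for locally compact groups, and Brodzki, Cave and Li \cite{BCL} proved it
in the second countable case. The approximation property of Haagerup and Kraus is also stable under
extensions \cite{HK}, and Suzuki \cite{Su} showed that it implies exactness.

For quantum groups, exactness has mainly been studied in the discrete case. Vaes and Vergnioux
\cite{VVe} showed that it is then equivalent to exactness of the reduced C$^*$-algebra, and they
introduced amenable actions in order to verify it (see \cite{GKN} for recent developments). For
general locally compact quantum groups, Crann \cite{Cr} established the hereditary properties of
amenability. Daws, Krajczok and Voigt \cite{DKV} showed that the approximation property passes to
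closed quantum subgroups and to duals of double crossed products. Crossed product functors on dual
operator spaces are studied in \cite{CDK}.

The classical proofs use cross sections of $G\to G/K$ and, in \cite{BCL}, a metric lattice in $G$.
Neither is available for a quantum group. In this paper we formulate amenability at infinity in
terms of corepresentations and prove the following for a locally compact quantum group $\G$ with a
closed quantum subgroup $\K$. No countability assumption is made.

\begin{enumerate}
\item {\em If $\G$ is amenable at infinity or has the approximation property, then it is exact}
(corollary \ref{suff}).
\item {\em If $\G$ is regular and exact, then it is amenable at infinity and $\K$ is exact}
(propositions \ref{converse} and \ref{sub}).
\item {\em If $\K$ is exact, and either has finite covolume or is normal with a regular exact
quotient, then $\G$ is exact} (proposition \ref{ext}).
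\item {\em If $\K$ is normal and both $\K$ and $\G/\K$ have the approximation property, then so
does $\G$} (proposition \ref{apext}).
\end{enumerate}

Regularity is meant in the sense of Baaj and Skandalis \cite{BS}. It holds for all Kac algebras and
all compact or discrete quantum groups. It is imposed only on $\G$ in (2) and on the quotient in
(3), and we do not know whether it can be dropped there.

Sections 1 and 2 contain the definitions. We prove (1) in section 3 and the first half of (2) in
section 4. The quantum subgroup enters in section 5. In section 6 we induce covariant
representations, and the last two sections use this to prove (3) and (4).

\medskip

The following conventions are used throughout. The closed linear span of a set $S$ is $[S]$, and
$\io$ is the identity map. We write $\ot$ for the Hilbert space and minimal tensor products, and
$\vt$ for the von Neumann algebraic one. The compact operators on $H$ are denoted by $B_0(H)$ and
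the multiplier algebra of $B$ by $\cM(B)$. A vector $\eta\in H$ is regarded as an operator
$\C\to H$, and we put $\om_{\eta,\eta'}(x)=\eta'^*x\eta$ and $\om_\eta=\om_{\eta,\eta}$.
Representations are non-degenerate. We write $\si\prec\tau$ if $\ker\tau\subseteq\ker\si$, and
$\si\sim\tau$ if the kernels agree. Tensor factors $1$ and $\io$ are sometimes omitted when their
position is clear.

\section{Preliminaries on quantum groups and crossed products}

Let $\G=(M,\de)$ be a locally compact quantum group \cite{KV} with left Haar weight $\varphi$ and
GNS-construction $(H,\io,\Lambda)$. Its multiplicative unitary $W\in M\vt\hat M$ is given by
$$(\om\ot\io)(W^*)\Lambda(x)=\Lambda((\om\ot\io)\de(x)).$$
Let $A\subseteq M$ and $\hat A\subseteq\hat M$ be the reduced C$^*$-algebras, so that
$W\in\cM(A\ot\hat A)$. The modular conjugations satisfy $(\hat J\ot J)W(\hat J\ot J)=W^*$, and the
unitary antipodes are $R(x)=\hat Jx^*\hat J$ and $\hat R(x)=Jx^*J$. Put $A_r=JAJ$ and
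$\hat A_r=\hat J\hat A\hat J$. There is a second multiplicative unitary $V\in\cM(\hat A_r\ot A)$,
and
$$\de(x)=W^*(1\ot x)W=V(x\ot1)V^*.$$
If $\de(x)\in M\ot1$, then $x$ is a scalar.

The quantum group is called regular if
\begin{equation}\label{R1}
[\,(\eta^*\ot1)W(1\ot\eta')\mid\eta,\eta'\in H\,]=B_0(H).
\end{equation}
In that case (see section 3 of \cite{BS} and section 2 of \cite{BSV}),
\begin{equation}\label{R2}
[A\hat A]=[\hat A_rA_r]=B_0(H),\qquad [(1\ot A)V^*(H\ot1)]=H\ot A.
\end{equation}

A corepresentation on $L$ is a unitary $Z\in M\vt B(L)$ with $(\de\ot\io)(Z)=Z_{13}Z_{23}$. The
elements $(\io\ot\om)(Z)$ with $\om\in B(L)_*$ are its coefficients. The coefficients of $W$ form a
linear space $\cA(\G)$. The tensor product of $Z$ and $Z'$ is $Z_{12}Z'_{13}$. Tensoring $W$ with a
corepresentation on either side gives a multiple of $W$.

\medskip

Let $\cM_{cb}$ be the space of all $a\in M$ for which there is a normal completely bounded map
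$\Theta_a$ on $\hat M$ with $(\io\ot\Theta_a)(W)=W(a\ot1)$, normed by $\|\Theta_a\|_{cb}$. For a
coefficient $a=(\io\ot\om)(Z)$ we have
\begin{equation}\label{theta}
\Theta_a(z)=(\io\ot\om)(Z(z\ot1)Z^*).
\end{equation}
We say that $\Theta_i\to\Theta$ stably if $\Theta_i\ot\io\to\Theta\ot\io$ pointwise $\si$-weakly on
$\hat M\vt B(F)$ for every Hilbert space $F$. By section 4 of \cite{DKV} (where $a$ is replaced by
$a^*$), the following conditions are equivalent. They define the approximation property.
\begin{enumerate}
\item[(AP1)] There is a net $(a_i)$ in $\cA(\G)$ such that $\Theta_{a_i}\to\io$ stably.
\item[(AP2)] There is a net $(a_i)$ in $\cA(\G)$ such that $f(a_i)\to f(1)$ for all $f$ in the norm
closure of $M_*$ in $\cM_{cb}^*$.
\end{enumerate}
Since $(R\ot\hat R)(W)=W$, the space $\cA(\G)$ is invariant under $R$. The map
$\Theta'_a=\hat R\Theta_a\hat R$ has the same completely bounded norm as $\Theta_a$, and
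$(\io\ot\Theta'_a)(W)=(R(a)\ot1)W$.

\medskip

An action of $\G$ on a C$^*$-algebra $B$ is a non-degenerate $^*$-homomorphism
$\al:B\to\cM(A\ot B)$ with $(\io\ot\al)\al=(\de\ot\io)\al$ and $[\al(B)(A\ot1)]=A\ot B$. An ideal
$I$ is invariant if $[\al(I)(A\ot1)]=A\ot I$. We do not require $\al$ to be injective, so $B/I$
carries an action as well. We write $\pi_I$ for a representation of $B$ with kernel $I$.

A covariant representation $\si=(\pi,U)$ consists of a representation and a corepresentation with
$(\io\ot\pi)\al(b)=U^*(1\ot\pi(b))U$. These pairs are the representations of the full crossed
product $C$. The algebra $C$ is the closed span of elements $b\,\lambda(\mu)$, where $b\in B$,
$\mu\in M_*$ and $\si(b\,\lambda(\mu))=\pi(b)(\mu\ot\io)(U)$. The ideal $C_I=[IC]$ is the common
kernel of the covariant representations that vanish on $I$.

Every representation $\pi$ of $B$ gives a covariant representation
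$$\reg(\pi)=((\io\ot\pi)\al,\,W\ot1),$$
and $\pi\prec\pi'$ implies $\reg(\pi)\prec\reg(\pi')$. We put $r=\reg(\pi_0)$, so that $r(C)$ is
the reduced crossed product.

\begin{definition}
The quantum group $\G$ is exact if, for every action and every invariant ideal $I$, each $y\in C$
with $\reg(\pi_I)(y)=0$ satisfies $r(y)\in r(C_I)$.
\end{definition}

This says precisely that the reduced crossed products of $I$, $B$ and $B/I$ form a short exact
sequence.

For a corepresentation $Z$, the pair $Z\ot\si=(1\ot\pi,Z_{12}U_{13})$ is covariant. If
$a=(\io\ot\om)(Z)$, the formula $m_a(b\,\lambda(\mu))=b\,\lambda(\mu(a\,\cdot))$ defines a bounded
map on $C$, because
\begin{equation}\label{ma}
\si(m_a(y))=(\om\ot\io)((Z\ot\si)(y))\qquad\text{for all }\si.
\end{equation}

\begin{result}\label{basic}
\begin{enumerate}
\item If $\si\prec\tau$, then $Z\ot\si\prec Z\ot\tau$.
\item We have $W\ot(\pi,U)\cong\reg(\pi)$ and $Z\ot\reg(\pi)\sim\reg(\pi)$.
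\item We have $\reg(\pi_I)(y)=0$ if and only if $m_a(y)\in C_I$ for all $a\in\cA(\G)$.
\end{enumerate}
\end{result}
\begin{proof}
Part (1) follows from \eqref{ma}. The unitary $U$ implements the first equivalence in (2). In
particular $W\ot\reg(\pi)\cong((\de\ot\pi)\al,W\ot1\ot1)$, and conjugation by $V$ shows that this is
a multiple of $\reg(\pi)$. The second statement in (2) now follows from (1), since $W$ absorbs $Z$.

The right hand condition in (3) says that $(W\ot\si)(y)=0$ for all $\si$ vanishing on $I$. By (2),
every such $\si$ satisfies $W\ot\si\prec\reg(\pi_I)$, and the kernels are equal when
$\si=\reg(\pi_I)$.
\end{proof}

Covariant representations vanish on $\ker\al$, and the action on $B/\ker\al\cong\al(B)$ is
injective. By (3), passing to this quotient changes neither $C$, nor $C_I$, nor the kernels of $r$
and $\reg(\pi_I)$. So in proving exactness we may assume that $\al$ is injective on $B$.

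\section{The definition of amenability at infinity}

Let $Z$ be a corepresentation on $L\neq0$, let $E$ be a Hilbert space and let
$\xi:L\to H\ot L\ot E$ be a bounded operator. We call $\xi$ {\em tight} if
$\|\xi-(p\ot1\ot1)\xi\|\to0$ as $p$ runs through the finite rank projections on $H$. For
$\om\in M_*$ put
$$\Gamma(\xi)=W_{12}Z_{13}(1\ot\xi)Z^*,\qquad\om*\xi=(\om\ot\io)\Gamma(\xi).$$
With $\om\om'=(\om\ot\om')\de$, the corepresentation identities give
\begin{equation}\label{conv}
\Gamma(\om'*\xi)=((\io\ot\om')\de\ot\io)\Gamma(\xi),\qquad\om*(\om'*\xi)=(\om\om')*\xi.
\end{equation}

\begin{definition}\label{ai}
The quantum group $\G$ is amenable at infinity if there is a net of corepresentations $Z_i$ on
$L_i$ and tight isometries $\xi_i:L_i\to H\ot L_i\ot E_i$ such that $\|\om*\xi_i-\xi_i\|\to0$ for
every normal state $\om$ on $M$.
\end{definition}

Suppose that a group $G$ acts amenably on a compact space $X$. Then there are norm continuous maps
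$\xi_i$ from $X$ to the unit sphere of $L^2(G)$ such that $\sup_x\|s\xi_i(x)-\xi_i(sx)\|\to0$
uniformly on compact subsets of $G$ (see \cite{AD}). In any covariant representation of $C(X)$,
these maps are isometries as in definition \ref{ai}. They are tight because $X$ is compact.
Conversely, a second countable group satisfying definition \ref{ai} is exact by corollary
\ref{suff} below, and so acts amenably on a compact space by \cite{BCL}. The definition therefore
extends the classical one.

\section{Two sufficient conditions for exactness}

We prove a relative statement, since it will be needed for extensions. Let $Q\subseteq M$ be a
unital von Neumann subalgebra such that $\Q=(Q,\de)$ is a locally compact quantum group. Its
multiplicative unitary $W^Q$, like each of its corepresentations, is a corepresentation of $\G$.
The second half of the next proof adapts Suzuki's argument \cite{Su}.

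\begin{proposition}\label{fejer}
Suppose that $\Q$ is amenable at infinity or has the approximation property. Consider an action of
$\G$, an invariant ideal $I$ and $y\in C$. If $r(m_a(y))\in r(C_I)$ for all $a\in\cA(\Q)$, then
$r(y)\in r(C_I)$.
\end{proposition}
\begin{proof}
1) Let $Z_i$, $\xi_i$ be as in definition \ref{ai} for $\Q$. The contractions
$h_i=(1\ot\xi_i^*)\Gamma(\xi_i)$ satisfy, for every unit vector $\eta\in H$,
$$\|(\eta^*\ot1)(h_i-1)\|^2\le2\,\|1-(\om_\eta\ot\io)(h_i)\|\longrightarrow0.$$
Write $r=(\pi,U)$ and $r_i=Z_i\ot r$. Then $r_i\sim r$ by result \ref{basic}. Define contractions
$$\Phi_i(x)=(\xi_i^*\ot1)\,(W^Q\ot r_i)(x)\,(\xi_i\ot1)\qquad(x\in C),$$
where the middle operator acts trivially on $E_i$. For $x=b\,\lambda(\om_{\eta',\eta})$ we have
$$\Phi_i(x)-r_i(x)=(1\ot\pi(b))(\eta^*\ot1\ot1)(h_i-1)_{12}(Z_i)_{12}U_{13}(\eta'\ot1\ot1).$$
Hence $\|\Phi_i(x)-r_i(x)\|\to0$ for all $x\in C$.

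Fix $i$. By tightness, $\xi_i$ is a norm limit of finite sums $\sum_k\eta_k\ot c_k$ with
$c_k:L_i\to L_i\ot E_i$. By \eqref{ma}, $\Phi_i(y)$ is then a norm limit of sums
$$\sum_{k,l}(c_k^*\ot1)\,r_i(m_{a_{kl}}(y))\,(c_l\ot1),\qquad a_{kl}\in\cA(\Q).$$
Let $(e_j)$ be an approximate unit of $I$. The operators $1\ot\pi(e_j)$ commute with $c_k^*\ot1$
and form an approximate unit for $r_i(C_I)$. So $(1\ot\pi(e_j))\Phi_i(y)\to\Phi_i(y)$ in norm.
Therefore
$$\limsup_j\|r(y-e_jy)\|=\limsup_j\|r_i(y-e_jy)\|\le\|\Phi_i(y)-r_i(y)\|.$$
As $i$ is arbitrary, $r(y)\in r(C_I)$.

\smallskip

2) Suppose that $\Q$ has the approximation property. In this part $\cM_{cb}$, $R$ and $\Theta'$
refer to $\Q$. Put $r'=W^Q\ot r\sim r$. For $a\in\cM_{cb}$,
$$(\Theta'_a\ot\io)\,r'(b\,\lambda(\mu))=r'\bigl(b\,\lambda(\mu(R(a)\,\cdot))\bigr).$$
Thus $\Theta'_a\ot\io$ preserves $r'(C)$. For $f\in r'(C)^*$ and $x\in C$, put
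$f_x(a)=f((\Theta'_a\ot\io)r'(x))$. This is a functional on $\cM_{cb}$ of norm at most
$\|f\|\,\|x\|$. For $b\in B$ there is $g\in M$ with $f(r'(b\,\lambda(\nu)))=\nu(g)$ for all
$\nu\in M_*$. So for $x=b\,\lambda(\mu)$ we get $f_x(a)=\mu(R(a)g)$, which is normal in $a$.

It follows that $f_y$ lies in the closure of $Q_*$. For a net $(a_i)$ as in (AP2), the elements
$r'(m_{R(a_i)}(y))$ of $r'(C_I)$ therefore converge weakly to $r'(y)$. Hence $r'(y)\in r'(C_I)$.
\end{proof}

Taking $Q=M$ and using result \ref{basic}(3), we obtain

\begin{corollary}\label{suff}
A locally compact quantum group that is amenable at infinity, or has the approximation property, is
exact.
\end{corollary}

\section{Exact quantum groups under the regularity condition}

In this section $\G$ is regular and exact. Define a normal $^*$-homomorphism on $B(H)$ by
$\delta(z)=WV(z\ot1)V^*W^*$. Then
$$\delta(m)=1\ot m\quad(m\in M),\qquad(\io\ot\delta)(W)=W_{12}W_{13}.$$
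On $\hat M$ it is the opposite of the dual comultiplication. So if $p$ is a finite rank projection,
then $\delta(\hat A)(p\ot1)\subseteq B_0(H)\ot\hat A$. We put
$\delta_p(z)=(p\ot1)\delta(z)(p\ot1)$, and we use the same symbols for the amplifications of
$\delta$ and $\delta_p$.

The first lemma is a form of operator norm localization. For metric spaces, Sako \cite{Sa} showed
that such localization is equivalent to property A. For groups, see also the ultraproduct
characterization of exactness in \cite{Fu}.

\begin{lemma}\label{onl}
Let $x\in\hat A\ot M_n(\C)$, let $\eps>0$ and put $F=\C^n\ot\ell^2$. There is a finite rank
projection $q$ on $H$ such that
$$\|xbx\|\le\|\delta_q(xbx)\|+\eps\|b\|\qquad\text{for all }b\in M\vt B(F).$$
\end{lemma}
\begin{proof}
Suppose not, and choose for every $q$ an element $b_q$ of norm one that violates the inequality.
Let $P=\prod_qM\vt B(F)$ and $\al=\de\ot\io$. Put $B_1=[(\om\ot\io)\al(P)\mid\om\in M_*]$ and let
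$B$ be the C$^*$-algebra generated by $B_1$. We check as in \cite{BSV} and \cite{RW} that $\al$ is
an action on $B$. For $a\in A$ and $z\in P$,
$$(a\ot1)\,\al((\om_{\eta,\eta'}\ot\io)\al(z))
=(\eta'^*\ot a\ot1)V_{12}\,\al(z)_{13}\,V_{12}^*(\eta\ot1\ot1).$$
In the closed span of these elements, the first $V$ can be omitted because it is a unitary
multiplier of $B_0(H)\ot A$. Now $a$ commutes with $\al(z)_{13}$, and \eqref{R2} removes the second
$V$. Thus $[(A\ot1)\al(B_1)]=A\ot B_1$. Since $B_1$ is self-adjoint, the same holds for $B$.

Let $I$ consist of the elements of $B$ whose $q$-th component tends to $0$ in norm. This ideal has
an approximate unit of $\al$-fixed central projections, so it is invariant. Consider the covariant
representation $\si=(\io,W\ot1)=\bigoplus_q\si_q$. Conjugation by $V$ shows that $\si\sim r$, and
we have $W\ot\si_q=\delta\,\si_q$. Let $\tau$ be a representation of $C$ with kernel
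$\si^{-1}(\si(C_I))$. Then $\|\tau(y)\|=\limsup_q\|\si_q(y)\|$, and the same formula holds for
matrices over $C$.

By exactness $\tau\sim\reg(\pi_I)$, so $W\ot\tau\sim\tau$ by result \ref{basic}. Using \eqref{ma},
we get for all $y\in C$
\begin{equation}\label{limsup}
\limsup_q\|\si_q(y)\|=\sup_p\,\limsup_q\|\delta_p(\si_q(y))\|\le\limsup_q\|\delta_q(\si_q(y))\|.
\end{equation}
Finally, for $z\in P$ and $c\in\hat A$,
$$(\om_{\eta,\eta'}\ot\io)(W^*)\,z\,c=(\eta'^*\ot1)\,\al(z)\,W^*(\eta\ot c),$$
and $W^*(\eta\ot c)\in H\ot\hat A$. Hence $\hat AP\hat A\subseteq[B\hat A]=\si(C)$. So there is
$y\in C$ with $\si_q(y)=xb_qx$ for all $q$, which contradicts \eqref{limsup}.
\end{proof}

\begin{lemma}\label{order}
Let $x\in(\hat A\ot M_n(\C))^+$ and $\eps>0$. There is a finite rank projection $p\ne0$ such that
every self-adjoint $a\in M\vt B(F)$ with $p\ot a\ge\delta_p(x)$ satisfies $a\ge x-\eps$.
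\end{lemma}
\begin{proof}
Let $t>0$ and take $q$ from lemma \ref{onl} for $x^{1/2}$ and $t^2$. Choose $p\neq0$ such that
$\|((1-p)\ot1)\delta(x^{1/2})(q\ot1)\|\le t^{3/2}$. If $p\ot a\ge\delta_p(x)$, then $a\ge0$. The
element $b=(a+t)^{-1}$ satisfies $\|b\|\le1/t$ and $\|(p\ot b^{1/2})\delta(x^{1/2})\|\le1$. Hence
$\|(1\ot b^{1/2})\delta(x^{1/2})(q\ot1)\|\le1+t$, and so
$$\|b^{1/2}xb^{1/2}\|=\|x^{1/2}bx^{1/2}\|\le(1+t)^2+t.$$
This means that $a\ge((1+t)^2+t)^{-1}x-t$. It suffices to take $t$ small.
\end{proof}

\begin{lemma}\label{vectors}
Let $x_1,\dots,x_n\in\hat A^+$ and $\eps>0$. There are a finite rank projection $p$ and a
contraction $\xi:H\to pH\ot H\ot E$ such that
$$\xi m=(1\ot m\ot1)\xi\quad(m\in M),\qquad\xi^*\delta(x_j)\xi\ge x_j-\eps\quad(j=1,\dots,n).$$
\end{lemma}
\begin{proof}
Take $p$ from lemma \ref{order} for $x=\mathrm{diag}(x_1,\dots,x_n)$. Let $\mathcal S$ be the set
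of completely positive contractive $M$-bimodule maps $B(pH\ot H)\to B(H)$. It is convex, and
compact for pointwise $\si$-weak convergence. We claim that some $\Psi\in\mathcal S$ satisfies
$\Psi(\delta_p(x_j))\ge x_j-\eps$ for all $j$.

If not, we separate $(x_j-\eps)_j$ from the $\si$-weakly closed convex set
$$\{(\Psi(\delta_p(x_j)))_j\mid\Psi\in\mathcal S\}-(B(H)^+)^n.$$
The separating normal functionals are positive, and after a small perturbation they have finite
rank. So there are $F_0=\C^n\ot\C^k$ and a unit vector $v\in H\ot F_0$ such that
\begin{equation}\label{sep}
\om_v((\Psi\ot\io)\delta_p(x))<\om_v(x)-\eps\qquad\text{for all }\Psi\in\mathcal S.
\end{equation}
On the self-adjoint part of $B(pH\ot H\ot F_0)$, consider the sublinear function
$$S\mapsto\inf\{\,\om_v(a)\mid a=a^*\in M\ot B(F_0),\ p\ot a\ge S\,\}.$$
By lemma \ref{order}, its value at $\delta_p(x)$ is at least $\om_v(x)-\eps$. The Hahn--Banach
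theorem gives a state $f$ such that $f(p\ot a)=\om_v(a)$ for $a\in M\ot B(F_0)$ and
$f(\delta_p(x))\ge\om_v(x)-\eps$.

The GNS-representation of $f$ has the form $\pi\ot\io_{B(F_0)}$. Let $\Omega$ be its cyclic vector.
The map $av\mapsto(\pi\ot\io)(p\ot a)\Omega$, extended by zero, is a partial isometry that
intertwines $M\ot B(F_0)$. So it has the form $s\ot1$ with $sm=\pi(p\ot m)s$. The map
$\Psi=s^*\pi(\cdot)s$ belongs to $\mathcal S$ and satisfies $\om_v(\Psi\ot\io)=f$. This contradicts
\eqref{sep} and proves the claim.

Take $\Psi$ as in the claim, and let $\Psi(S)=\xi^*(S\ot1)\xi$ be the minimal Stinespring dilation
of its restriction to the compact operators. For compact $S$ and $m\in M$, the bimodule property
gives $\xi^*(S\ot1)((1\ot m\ot1)\xi-\xi m)=0$. By minimality, $\xi$ intertwines $M$. For $c\in A$,
the operator $(1\ot c)\delta_p(x_j)$ is compact by \eqref{R2}. Hence
$c\,\Psi(\delta_p(x_j))=c\,\xi^*\delta(x_j)\xi$. As $A$ is non-degenerate, we can cancel $c$.
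\end{proof}

\begin{proposition}\label{converse}
A regular locally compact quantum group is exact if and only if it is amenable at infinity.
\end{proposition}
\begin{proof}
One implication is corollary \ref{suff}. For the other, lemma \ref{vectors} gives a net of
contractions $\xi_i$ such that $\Phi_i(x)=\xi_i^*\delta(x)\xi_i$ satisfies $\Phi_i(x)\ge x-o(1)$
for each $x\in\hat A^+$. We use the notation of section 2 with $Z=W$. All limits below are in norm.

\smallskip

1) Let $x,e\in\hat A$ with $0\le x\le e$ and $\|e\|<1$. Then
$$x-o(1)\le\Phi_i(x)\le1-\Phi_i(e-x)\le x+(1-e)+o(1).$$
For fixed $x$, these elements $e$ form an approximate unit. After polarization, we find that
$c'(\Phi_i(x)-x)c\to0$ for all $x,c,c'\in\hat A$. Expanding the square and using
$\Phi_i(e)\le\xi_i^*\xi_i\le1$, we get
\begin{equation}\label{step1}
(\delta(x)\xi_i-\xi_ix)\,c\to0,\qquad(1-\xi_i^*\xi_i)\,c\to0\qquad(x,c\in\hat A).
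\end{equation}
Put $D_i=\Gamma(\xi_i)-1\ot\xi_i$. If $x=(\om\ot\io)(W)$, then
$(\om\ot\io)(D_iW)=\delta(x)\xi_i-\xi_ix$. Since $W^*(\eta\ot c)\in H\ot\hat A$, it follows from
\eqref{step1} that $(\eta'^*\ot1)D_i(\eta\ot c)\to0$. That is,
\begin{equation}\label{step2}
(\om*\xi_i-\om(1)\xi_i)\,c\to0\qquad(\om\in M_*,\ c\in\hat A).
\end{equation}

2) We now remove $c$. The faithful normal $^*$-homomorphism
$$\gamma(z)=(\hat J\ot J)V(JzJ\ot1)V^*(\hat J\ot J)$$
sends $S\in M'$ to $W(1\ot S)W^*\in M\vt M'$, and maps $\hat A$ onto $\hat A_r\ot1$. Since
$\hat A_r$ is non-degenerate, every bounded net $(S_i)$ of columns with entries in $M'$ satisfies
\begin{equation}\label{remove}
S_ic\to0\ \text{ for all }c\in\hat A\quad\Longrightarrow\quad
\gamma(S_i)(\eta\ot1)\to0\ \text{ for all }\eta\in H.
\end{equation}
Here $\gamma$ is applied entrywise. With respect to their middle leg, the operators $\xi_i$ and
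$\om*\xi_i$ are such columns $S$, and $\Gamma(S)=W_{12}\gamma(S)$.

If $\om(1)=0$, then \eqref{conv}, \eqref{step2} and \eqref{remove} give $(\om'\om)*\xi_i\to0$ for
all $\om'\in M_*$. An element $m\in M$ that annihilates all these products $\om'\om$ satisfies
$\de(m)\in M\ot1$, so it is a scalar. The products therefore span a dense subspace of
$\{\om\in M_*\mid\om(1)=0\}$. Consequently $\om*\xi_i\to0$ whenever $\om(1)=0$.

Fix a unit vector $\eta_0\in H$ and put $\zeta_i=\om_{\eta_0}*\xi_i$. We have just shown that
\begin{equation}\label{step3}
\om*\zeta_i-\om(1)\zeta_i\to0\qquad(\om\in M_*).
\end{equation}
Each $\zeta_i$ is tight, because $(\eta_0^*\ot1)W(1\ot p)$ is compact for finite rank $p$ by
\eqref{R1}.

\smallskip

3) It remains to show that $\zeta_i^*\zeta_i\to1$. Consider the map
$$\Xi(m)=(\io\ot\om_{\eta_0})(\de(m))\,\eta_0=(1\ot\eta_0^*)V(m\ot1)V^*(\eta_0\ot\eta_0)
\qquad(m\in M).$$
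Approximate $V^*(\eta_0\ot\eta_0)$ by finite sums of vectors $c\eta\ot\eta'$ with $c\in A_r$. By
\eqref{R2}, $\Xi$ is then a limit, in completely bounded norm, of finite sums of maps
$m\mapsto km\eta$ with $k$ compact. Hence $\|(1-p)\Xi\|_{cb}\to0$ along the finite rank
projections $p$.

By \eqref{conv} we have $\Gamma(\zeta_i)(\eta_0\ot1)=(\Xi\ot\io)\Gamma(\xi_i)$. So, up to a small
error that is uniform in $i$, the first leg of this operator lies in a fixed finite dimensional
space. Together with \eqref{step3}, this gives
$$\Gamma(\zeta_i)(\eta_0\ot1)-\eta_0\ot\zeta_i\to0.$$
On the other hand, \eqref{step1}, \eqref{step2} and \eqref{remove} give
$$\Gamma(\zeta_i-\xi_i)(\eta_0\ot1)\to0,\qquad\gamma(1-\xi_i^*\xi_i)(\eta_0\ot1)\to0.$$
Since $\Gamma(\xi_i)^*\Gamma(\xi_i)=\gamma(\xi_i^*\xi_i)$, we conclude that $\zeta_i^*\zeta_i\to1$.
The isometries $\zeta_i(\zeta_i^*\zeta_i)^{-1/2}$, defined for large $i$, satisfy definition
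\ref{ai}.
\end{proof}

\section{Fixing a closed quantum subgroup}

From now on $\G$ is again arbitrary. We fix a closed quantum subgroup $\K=(N,\de_N)$ in the sense
of Vaes. This means that we are given a faithful unital normal $^*$-homomorphism
$\hat N\to\hat M$ that respects the comultiplications. Objects attached to $\K$ carry the index $N$.
We need the following standard facts (see \cite{MRW} and \cite{DKSS}).

\begin{enumerate}
\item There are a right action $\be:M\to M\vt N$ and a left action $\be_l:M\to N\vt M$ of $\K$, and
$(\de\ot\io)\be=(\io\ot\be)\de$. Moreover $\be(m)=V'(m\ot1)V'^*$ for a unitary
$V'\in\hat M'\vt N$ with $(\io\ot\de_N)(V')=V'_{12}V'_{13}$.
\item Every corepresentation $Z$ of $\G$ has a restriction $Z|$ to $\K$, which satisfies
$$(\be\ot\io)(Z)=Z_{13}\,Z|_{23},\qquad(\be_l\ot\io)(Z)=Z|_{13}\,Z_{23}.$$
Restriction respects tensor products, and $W|$ is contained in a multiple of $W^N$.
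\item An injective action $\al$ of $\G$ on $B$ restricts to an action $\al^N$ of $\K$ with
$(\io\ot\al^N)\al=(\be\ot\io)\al$. Invariant ideals remain invariant. If $\si=(\pi,Z)$ is
covariant, then so is $\si|=(\pi,Z|)$. This operation is composition with a $^*$-homomorphism
$C^N\to\cM(C)$, so it preserves $\prec$.
\end{enumerate}

\begin{proposition}\label{sub}
If $\G$ is amenable at infinity, then so is $\K$. In particular, every closed quantum subgroup of a
regular exact quantum group is exact.
\end{proposition}
\begin{proof}
Take $Z_i$, $\xi_i$ as in definition \ref{ai}. For a normal state $\mu$ on $N$, define $\mu*\xi$ by
using $W|$ and $Z_i|$. Fix a normal state $\om$ on $M$ and put $\om'=(\mu\ot\om)\be_l$. By (2) we
have $\mu*(\om*\xi_i)=\om'*\xi_i$. Hence
$$\|\mu*\xi_i-\xi_i\|\le\|\xi_i-\om*\xi_i\|+\|\om'*\xi_i-\xi_i\|\longrightarrow0.$$
Let $s:H\to H_N\ot E'$ be an isometry that intertwines $W|$ with $W^N\ot1$. The isometries
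$(s\ot1\ot1)\xi_i$ are tight, and they satisfy definition \ref{ai} for $\K$ with multiplicity
spaces $E_i\ot E'$. The last statement follows from proposition \ref{converse} and corollary
\ref{suff}.
\end{proof}

Put $Q=\{m\in M\mid\be(m)=m\ot1\}$, so that $\de(Q)\subseteq M\vt Q$. The action $\be$ is
integrable (theorem 5.2 of \cite{KKS}, where the result is attributed to De Commer). Thus
$T=(\io\ot\varphi_N)\be$ is a normal semifinite faithful (n.s.f.) operator valued weight from $M$
to $Q$.

{\em For the rest of the paper we assume that $Q$ carries an invariant n.s.f.\ weight $\theta$.}
This means that $\theta((\om\ot\io)\de(q))=\theta(q)$ for all $q\in Q^+$ and all normal states
$\om$. There are two main cases.
\begin{enumerate}
\item[(a)] $\K$ is normal, that is, $\G/\K=(Q,\de)$ is a locally compact quantum group. Then
$\theta$ is its left Haar weight.
\item[(b)] $\K$ has finite covolume, that is, $\theta$ can be taken to be a state (see \cite{BCV}).
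\end{enumerate}
Since $T$ commutes with the maps $(\om\ot\io)\de$, the weight $\theta\,T$ is left invariant. By
uniqueness of the Haar weight we may assume that $\varphi=\theta\,T$.

Let $(H_\theta,\pi_\theta,\Lambda_\theta)$ be a GNS-construction for $\theta$. The usual formula
\begin{equation}\label{ups}
(\om\ot\io)\bigl((\io\ot\pi_\theta)(k)\,\Upsilon^*\bigr)\Lambda_\theta(q)
=\Lambda_\theta\bigl((\om\ot\io)(k\,\de(q))\bigr)\qquad(k\in M\vt Q)
\end{equation}
defines an isometric corepresentation $\Upsilon^*$ of the opposite quantum group. Isometric
corepresentations are unitary (corollary 4.16 of \cite{BDS}). So
\begin{equation}\label{impl}
(\de\ot\io)(\Upsilon)=\Upsilon_{13}\Upsilon_{23},\qquad
(\io\ot\pi_\theta)\de(q)=\Upsilon^*(1\ot\pi_\theta(q))\Upsilon.
\end{equation}
In case (a) we have $\Upsilon=W^Q$. In case (b), $\Upsilon$ has the invariant vector
$\Lambda_\theta(1)$.

\section{Induced covariant representations}

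We recall the induced corepresentation of Kustermans \cite{Ku}, written in terms of columns. For a
corepresentation $U$ of $\K$ on $E$, put
$$\cP_U=\{\,X\in M\vt B(\C,E)\mid(\be\ot\io)(X)=U_{23}^*X_{13}\,\}.$$
If $X,Y\in\cP_U$, then $Y^*X\in Q$. The carrier space is the closed span of vectors $X\dt\eta$,
where $\eta\in H_\theta$ and
$\langle X\dt\eta,Y\dt\eta'\rangle=\langle\pi_\theta(Y^*X)\eta,\eta'\rangle$. The induced
corepresentation $\rho$ is determined by
\begin{equation}\label{rho}
(\io\ot\om_{X\dt\eta,Y\dt\eta'})(\rho^*)
=(\io\ot\om_{\eta,\eta'})\Bigl((\io\ot\pi_\theta)\bigl((1\ot Y^*)(\de\ot\io)(X)\bigr)\Upsilon^*\Bigr).
\end{equation}
In \cite{Ku} the canonical unitary implementation is used in place of $\Upsilon$. The construction
of the isometric corepresentation $\rho^*$ in section 5 of that paper uses only \eqref{impl}, and
$\rho^*$ is unitary by \cite{BDS}.

Let $\cN=\{x\in M\mid T(x^*x)\text{ is bounded}\}$. For $x\in\cN$, put
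$w_x=(\io\ot\Lambda_N)\be(x):H\to H\ot H_N$. Then $w_y^*w_x=T(y^*x)$, and $w_{mxq}=\be(m)w_xq$ for
$m\in M$, $q\in Q$. The definition of $W^N$ gives $w_x\in\cP_{W^N}$. The unitary $u=J_N\hat J_N$
satisfies $uNu^*=N'$ and $u\hat Nu^*=\hat N'$. For $x,y\in\cN$ and $n\in N$, define
$$t_x=(1\ot u^*)V'^*w_x,\qquad\phi_{x,y}(n)=t_x^*(1\ot n)t_y=w_x^*(1\ot unu^*)w_y\in M,$$
$$X^U_{x,y}=(\phi_{x,y}\ot\io)(U^*)=(t_x^*\ot1)U_{23}^*(t_y\ot1).$$

\begin{result}[Kustermans]\label{total}
The columns $X^U_{x,y}(1\ot v)$, with $x,y\in\cN$ and $v\in E$, belong to $\cP_U$. The vectors
$X^U_{x,y}(1\ot v)\dt\eta$ span a dense subspace of the carrier space.
\end{result}

Indeed, proposition 6.16 of \cite{Ku} gives the same statement for the elements
$$(\io\ot\varphi_N\ot\io)\bigl(U_{23}[\be(x^*y)\ot(\om\ot\io)(U)]\bigr)$$
with $\om$ analytic. By lemma 6.9 of \cite{Ku}, such an element equals $X^U_{x,y}(1\ot c_\om)$,
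where the operators $c_\om\in B(E)$ have jointly dense range.

\medskip

Now let $\al$ be an injective action of $\G$ on $B$, and let $\tau=(\pi,U)$ be a covariant
representation for $\al^N$ on $E$. The von Neumann algebra
$$\cD=\{\,S\in M\vt B(E)\mid(\be\ot\io)(S)=U_{23}^*S_{13}U_{23}\,\}$$
has a normal representation on the carrier space, given by $\Pi(S)(X\dt\eta)=SX\dt\eta$. For
$S\in M\vt\cD$, the coefficients of $(\io\ot\Pi)(S)\rho^*$ are obtained by inserting $S$ after
$1\ot Y^*$ in \eqref{rho}. This is clear for elementary tensors and follows in general by
normality. Since $(\de\ot\io)(\cD)\subseteq M\vt\cD$, we get
$$\rho^*(1\ot\Pi(S))=(\io\ot\Pi)((\de\ot\io)(S))\,\rho^*\qquad(S\in\cD).$$
The covariance of $\tau$ gives $(\io\ot\pi)\al(B)\subseteq\cD$. So the following definition makes
sense.

\begin{definition}
The covariant representation of $(B,\al)$ induced from $\tau$ is
$\Ind\tau=(\Pi\,(\io\ot\pi)\al,\,\rho)$.
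\end{definition}

For $B=\C$ and the induction of Vaes, the next lemma is proved in \cite{KKSS}.

\begin{lemma}\label{cont}
If $\tau\prec\tau'$, then $\Ind\tau\prec\Ind\tau'$.
\end{lemma}
\begin{proof}
Fix $x,y,x',y'\in\cN$ and $\eta,\eta'\in H_\theta$. Define operators from $E$ to the carrier space
by
$$s_\tau v=X^U_{x,y}(1\ot v)\dt\eta,\qquad s'_\tau v=X^U_{x',y'}(1\ot v)\dt\eta'.$$
Their norms are bounded independently of $\tau$. We claim that for every $z\in C$ there is
$c\in\cM(C^N)$ such that
\begin{equation}\label{coef}
s_\tau'^*\,(\Ind\tau)(z)\,s_\tau=\tau(c)\qquad\text{for all }\tau.
\end{equation}
By continuity and linearity we may take $z=\lambda(\mu)^*b$. By \eqref{rho}, the left hand side is
then
$$(\psi\ot\io)\Bigl((X^U_{x',y'})_{23}^*\,W_{12}^*\,
\bigl((\io\ot\pi)(\al(b))X^U_{x,y}\bigr)_{23}\,W_{12}\Bigr).$$
Here $\psi$ is a normal functional on $M\vt Q$ that does not depend on $\tau$. Extend it to a
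normal functional on $B(H\ot H)$. The corepresentation $U$ is the image under $\io\ot\tau$ of a
fixed unitary in $\cM(B_0(H_N)\ot C^N)$, and $\al(b)\in\cM(B_0(H)\ot B)$. So the operator in
brackets is the image of a fixed element of $\cM(B_0(H\ot H)\ot C^N)$. Its slice by $\psi$ is the
required $c$.

If $(\Ind\tau')(z)=0$, then $\tau'(c)=0$ and hence $\tau(c)=0$. By \eqref{coef} and result
\ref{total}, $(\Ind\tau)(z)=0$.
\end{proof}

\begin{lemma}\label{res}
For every covariant representation $\si=(\pi,Z)$ of $(B,\al)$, the representation $\Upsilon\ot\si$
is contained in $\Ind(\si|)$.
\end{lemma}
\begin{proof}
The columns $X_v=Z^*(1\ot v)$ belong to $\cP_{Z|}$, and $X_{v'}^*X_v=\langle v,v'\rangle$. So
$\eta\ot v\mapsto X_v\dt\eta$ is an isometry. It intertwines $B$, because
$(\io\ot\pi)(\al(b))X_v=X_{\pi(b)v}$. Moreover,
$$(1\ot X_{v'}^*)(\de\ot\io)(X_v)=(\io\ot\om_{v,v'})(Z^*)\ot1.$$
By \eqref{rho}, the isometry compresses $\rho^*$ to $Z_{13}^*\Upsilon_{12}^*$. This compression is
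unitary, so the isometry intertwines the corepresentations.
\end{proof}

\begin{lemma}\label{indreg}
For every representation $\pi$ of $B$ on $F$, the representation $\Ind(\reg^N(\pi))$ is contained
in $\reg(\pi)$.
\end{lemma}
\begin{proof}
Here $U=W^N\ot1$. Result \ref{total} for $W^N$ shows that
$\be\,\phi_{x,y}=(\phi_{x,y}\ot\io)\de_N$. Let $n\in N$ with $\varphi_N(n^*n)<\infty$. Then
$$\phi_{x,y}(n)^*\phi_{x,y}(n)\le\|t_x\|^2\phi_{y,y}(n^*n),\qquad
T(\phi_{y,y}(n^*n))=\varphi_N(n^*n)\,\phi_{y,y}(1).$$
So $\phi_{x,y}(n)\in\cN$, and the definition of $W^N$ gives
$X^{W^N}_{x,y}(1\ot\Lambda_N(n))=w_{\phi_{x,y}(n)}$. By result \ref{total}, the vectors
$(w_x\ot f)\dt\Lambda_\theta(q)$ therefore span a dense subspace of the carrier space. Since
$\varphi=\theta\,T$, the formula
$$s\bigl((w_x\ot f)\dt\Lambda_\theta(q)\bigr)=\Lambda(xq)\ot f$$
defines an isometry into $H\ot F$.

We have $s\,\Pi((\be\ot\io)(S))=Ss$ for elementary tensors $S\in M\vt B(F)$, and hence for all $S$.
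Taking $S=(\io\ot\pi)\al(b)$ shows that $s$ intertwines $B$.

For the corepresentations we may take $F=\C$. Put $k=(1\ot w_{x'}^*)(\de\ot\io)(w_x)$. The map
$(\om\ot\io)\de$ preserves $\cN$ (lemma 6.1 of \cite{Ku}) and commutes with $\be$. Hence
$$(\om\ot\io)(k\,\de(q))=w_{x'}^*\,w_{(\om\ot\io)\de(xq)}=T\bigl(x'^*(\om\ot\io)\de(xq)\bigr).$$
By \eqref{ups} and \eqref{rho},
$$\langle(\om\ot\io)(\rho^*)(w_x\dt\Lambda_\theta(q)),\,w_{x'}\dt\Lambda_\theta(q')\rangle
=\langle\Lambda((\om\ot\io)\de(xq)),\,\Lambda(x'q')\rangle.$$
So $s$ compresses $W^*$ to the unitary $\rho^*$, and therefore intertwines them.
\end{proof}

\section{Exactness of extensions}

The three lemmas of the previous section now combine as follows.

\begin{proposition}\label{ext}
Let $\K$ be an exact closed quantum subgroup of $\G$. Then $\G$ is exact in each of the following
cases.
\begin{enumerate}
\item $\K$ is normal and $\G/\K$ is regular and exact.
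\item $\K$ is normal and $\G/\K$ is amenable at infinity or has the approximation property.
\item $\K$ has finite covolume.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider an injective action of $\G$, an invariant ideal $I$ and $y\in C$ with
$\reg(\pi_I)(y)=0$. Let $\si$ be a representation of $C$ with kernel $r^{-1}(r(C_I))$. We must show
that $\si(y)=0$.

Since $\si\prec r\sim W\ot r$, we have $\si|\prec W|\ot r|\prec W^N\ot r|$. So $\si|$ factors
through the reduced crossed product by $\K$. It also vanishes on $I$, and so the exactness of $\K$
gives $\si|\prec\reg^N(\pi_I)$. By lemmas \ref{res}, \ref{cont} and \ref{indreg},
$$\Upsilon\ot\si\ \prec\ \Ind(\si|)\ \prec\ \Ind(\reg^N(\pi_I))\ \prec\ \reg(\pi_I).$$
Thus $(\Upsilon\ot\si)(y)=0$. By \eqref{ma}, we get $r(m_a(y))\in r(C_I)$ for every coefficient $a$
of $\Upsilon$.

In case (3) we can take $a=1$. In case (2) we have $\Upsilon=W^Q$, and proposition \ref{fejer}
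applies. Case (1) is contained in case (2) by proposition \ref{converse}.
\end{proof}

A discrete quantum group is exact if and only if the reduced C$^*$-algebra of its dual is exact
(proposition 1.28 of \cite{VVe}). So propositions \ref{sub} and \ref{ext} give

\begin{corollary}
Let $\G$ be regular and let $\K$ be a lattice in $\G$, that is, a discrete closed quantum subgroup
of finite covolume. Then $\G$ is exact if and only if the C$^*$-algebra $\hat A_N$ is exact.
\end{corollary}

\section{The approximation property for extensions}

In this section $\K$ is normal. As in the classical proof of Haagerup and Kraus \cite{HK}, we
approximate the coefficients of the quotient by multipliers that are induced from $\K$. The next
lemma allows us to do this without a cross section.

\begin{lemma}\label{corner}
For $x,y\in\cN$ and $z\in\hat M$, we have $t_x\,z\,t_y^*\in B(H)\vt\hat N$.
\end{lemma}
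\begin{proof}
The relation $w_x\in\cP_{W^N}$ reads $W^N_{23}V'_{12}(w_x)_{13}=(w_x)_{13}V'_{12}$. From
$(\io\ot\de_N)(V')=V'_{12}V'_{13}$ we get $W^N_{23}V'_{12}=V'_{13}W^N_{23}V'^*_{13}$. So
$w'_x=V'^*w_x$ satisfies
$$W^N_{23}(w'_x)_{13}=(w'_x)_{13}V'_{12}.$$
As $z\ot1$ commutes with $V'$, the operator $(w'_x\,z\,w_y'^*)_{13}$ commutes with $W^N_{23}$.
Hence $w'_x\,z\,w_y'^*\in B(H)\vt\hat N'$. Now conjugate by $1\ot u^*$.
\end{proof}

\begin{proposition}\label{apext}
If $\K$ and $\G/\K$ have the approximation property, then so does $\G$.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the closure of $\{\Theta_a\mid a\in\cA(\G)\}$ for stable convergence, taken
among the normal completely bounded maps on $\hat M$. It is a linear space. By (AP1), we must show
that $\io\in\mathcal T$.

Put $M_1=(Q\cup\hat M)''$. Then $V(M_1\ot1)V^*\subseteq B(H)\vt Q$. So we can define a faithful
normal $^*$-homomorphism on $M_1$ by
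$$\kappa(z)=\Upsilon\,(\io\ot\pi_\theta)(V(z\ot1)V^*)\,\Upsilon^*.$$
By \eqref{impl}, we have $\kappa(q)=1\ot\pi_\theta(q)$ for $q\in Q$ and
$(\io\ot\kappa)(W)=W_{12}\Upsilon_{13}$.

\smallskip

1) Fix $x,y,x',y'\in\cN$ and $\eta,\eta'\in H_\theta$. Let $d=(\io\ot\om_{v,v'})(U)$ be a
coefficient of a corepresentation $U$ of $\K$. By lemma \ref{corner}, we can define
$$S_d(z)=t_{y'}^*\,(\io\ot\Theta^N_d)(t_{x'}\,z\,t_x^*)\,t_y\qquad(z\in\hat M).$$
By \eqref{theta}, $S_d(z)=Y^*(z\ot1)X$, where $X=X^U_{x,y}(1\ot v)$ and $Y=X^U_{x',y'}(1\ot v')$.
Therefore
$$(\io\ot S_d)(W)=Wk,\qquad k=(\de\ot\io)(Y^*)(1\ot X)\in M\vt Q.$$
In particular $S_d(\hat M)\subseteq M_1$. Applying $\io\ot\kappa$ and using the adjoint of
\eqref{rho}, we obtain
\begin{equation}\label{indmult}
(\io\ot\om_{\eta,\eta'})\,\kappa\,S_d=\Theta_a,\qquad a=(\io\ot\om_{X\dt\eta,Y\dt\eta'})(\rho).
\end{equation}

Take a net $(d_i)$ in $\cA(\K)$ with $\Theta^N_{d_i}\to\io$ stably. Since $\hat N$ is in standard
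form, each $d_i$ has the above form with $U=W^N$. In that case $\rho$ is contained in $W$, by lemma
\ref{indreg} with $B=\C$. So the maps \eqref{indmult} for $d=d_i$ belong to $\mathcal T$. They are
compositions of $\io\ot\Theta^N_{d_i}$ with fixed normal completely bounded maps. Hence they
converge stably to the map \eqref{indmult} for $d=1$.

For the trivial corepresentation $U$ we have $X=T(x^*y)$ and $\rho=\Upsilon$. The vectors
$\pi_\theta(T(x^*y))\eta$ span a dense subspace of $H_\theta$ by result \ref{total}. By
\eqref{theta}, $\Theta_a$ depends continuously on these vectors in completely bounded norm. As
$\Upsilon=W^Q$, we conclude that $\Theta_a\in\mathcal T$ for all $a\in\cA(\G/\K)$.

\smallskip

2) The map $\kappa$ embeds $\hat M$ into $\hat M\vt\hat Q$. For $a\in\cA(\G/\K)$ we have
$\kappa\,\Theta_a=(\io\ot\Theta^Q_a)\,\kappa$, since both sides send $W$ to
$W_{12}\Upsilon_{13}(a\ot1\ot1)$. So if $\Theta^Q_{a_i}\to\io$ stably on $\hat Q$, then
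$\Theta_{a_i}\to\io$ stably on $\hat M$. Hence $\io\in\mathcal T$.
\end{proof}

A cocycle bicrossed product of two locally compact groups $G_1$ and $G_2$ is an extension with
normal quantum subgroup $\hat G_1$ and quotient $G_2$ (see \cite{VVa}). The quantum group
$\hat G_1$ has the approximation property, because $L^1(G_1)$ has a bounded approximate unit. This
gives our last result. It also applies to bicrossed products that are not semi-regular, such as
those of \cite{BSV}.

\begin{corollary}
Such a cocycle bicrossed product is exact whenever $G_2$ is exact. It has the approximation property
whenever $G_2$ does.
\end{corollary}

\end{document}
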